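\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Harmonic Metrics for Higgs Bundles of Arbitrary Rank\\ in the Hitchin Section over $\C$ and $\C^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

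\begin{document}
\maketitle

\begin{abstract}
In every rank, we determine which tuples of polynomial differentials on $\C$ or $\C^*$ give a Higgs bundle in the Hitchin section that has a harmonic metric. The criterion is a numerical condition on the multiple components of the spectral curve. When it holds, the metric can be chosen compatible with the natural symmetric pairing. In ranks at most $4$, we solve the same problem for all holomorphic differentials, with no growth condition.
\end{abstract}

\section{Introduction}

\subsection{Harmonic bundles}
A Higgs bundle on a Riemann surface $X$ consists of a holomorphic vector bundle $E$ and a holomorphic section $\theta$ of $\End E\otimes K_X$. A Hermitian metric $h$ on $E$ is \emph{harmonic} if its Chern curvature and the adjoint $\theta^{*h}$ satisfy
\begin{equation}\label{hitchin}
F_{\nabla_h}+[\theta,\theta^{*h}]=0 .
\end{equation}
For compact $X$, Hitchin \cite{Hi1} and Simpson \cite{Si1} showed that \eqref{hitchin} is solvable exactly for polystable Higgs bundles of degree $0$. On a punctured surface there is a similar theorem for filtered Higgs bundles, due to Simpson \cite{Si2}, Biquard--Boalch \cite{BB} and Mochizuki \cite{Mo1}. The filtration at the punctures is then part of the data. For a given $(E,\theta)$, one still has to decide whether a polystable filtered extension exists.

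\subsection{Higgs bundles in the Hitchin section}
Let $r\ge2$ and $q=(q_2,\dots,q_r)$, with $q_j\in H^0(X,K_X^j)$. Following \cite{Hi2}, in the normalization of \cite{Fu}, put
\[
\mathbb K_{X,r}=\bigoplus_{i=1}^rK_X^{(r+1-2i)/2},\qquad
\theta(q)=\begin{pmatrix}
0&q_2&\cdots&q_r\\
1&0&\ddots&\vdots\\
&\ddots&\ddots&q_2\\
&&1&0
\end{pmatrix}.
\]
The $i$-th and $(r+1-i)$-th summands are dual to each other. This gives a non-degenerate symmetric pairing $C_{X,r}$ for which $\theta(q)$ is symmetric. A metric is \emph{compatible} if the isomorphism $\mathbb K_{X,r}\to\mathbb K_{X,r}^*$ defined by $C_{X,r}$ is an isometry.

\subsection{Main results}
Li and Mochizuki asked the following in \cite[Question 1.1(1)]{LM2}.

\begin{Question}\label{question}
For which $q$ on a noncompact Riemann surface $X$ does $(\mathbb K_{X,r},\theta(q))$ have a compatible harmonic metric?
\end{Question}

\begin{Remark}
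They proved existence when $X$ is hyperbolic \cite{LM2}, and when $\theta(q)$ has $r$ distinct eigenvalues at some point \cite{LM1}. This leaves non-reduced spectral curves over $\C$ and $\C^*$. Fujioka posed the question for polynomial differentials on these two surfaces and answered it for $r=3$ \cite[Question 1.4, Theorems 1.6 and 1.7]{Fu}. That paper leaves open the case $r\ge4$. It also leaves open, for $r=3$, whether a harmonic metric can exist when no compatible one does.
\end{Remark}

Throughout the paper, $(X,D,\tau,\cA)$ is one of
\[
\bigl(\C,\ \{\infty\},\ dz,\ \C[z]\bigr),\qquad
\bigl(\C^*,\ \{0,\infty\},\ dz/z,\ \C[z,z^{-1}]\bigr).
\]
Write $\theta(q)=\psi\,\tau$ and $P(t)=\det(t-\psi)$. The coefficient of $t^{r-j}$ in $P$ is a nonzero multiple of $q_j/\tau^j$ plus a polynomial in the $q_i/\tau^i$ with $i<j$. So every monic $P$ of degree $r$ without a $t^{r-1}$ term comes from a unique $q$. We call $q$ \emph{polynomial} if $P\in\cA[t]$, or equivalently if all $q_j$ are meromorphic on $\mathbb P^1$. Factors of $P$ are always taken monic in $t$.

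For monic $A,B\in\C[z][t]$, define the integer
\begin{equation}\label{resultant}
\ip AB=\deg_z\Res_t\bigl(A(t),B(t+c/z)\bigr),\qquad c\in\C\ \text{generic}.
\end{equation}
Here $\Res_t$ is the resultant, and $\deg_z$ is the largest exponent in a Laurent polynomial. We set $\deg0=-\infty$. For example, $\ip{t-\lambda}{t-\mu}=\max\{\deg(\lambda-\mu),-1\}$.

\begin{Theorem}\label{mainC}
Let $r\ge2$ and let $q$ be polynomial on $\C$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(\mathbb K_{\C,r},\theta(q))$ has a compatible harmonic metric.
\item[\rm(ii)] $(\mathbb K_{\C,r},\theta(q))$ has a harmonic metric.
\item[\rm(iii)] $\ip Q{P/Q}>0$ for every $Q\ne1$ with $Q^2\mid P$.
\item[\rm(iv)] $\ip QP\ge0$ for every irreducible $Q$ with $Q^2\mid P$, and there is no factorization $P=A^mB$ with $A\neq1$, $m\ge2$ and $\ip AA=\ip AB=0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{mainCstar}
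Let $r\ge2$ and let $q$ be polynomial on $\C^*$. If $P$ has constant coefficients and a multiple root, then $(\mathbb K_{\C^*,r},\theta(q))$ has no harmonic metric. In every other case it has a compatible harmonic metric.
\end{Theorem}

\begin{Theorem}\label{mainT}
Let $2\le r\le4$ and $X=\C$ or $\C^*$. If $q$ is holomorphic on $X$ and not polynomial, then $(\mathbb K_{X,r},\theta(q))$ has a compatible harmonic metric.
\end{Theorem}

Theorems \ref{mainC} and \ref{mainCstar} settle both problems left open in \cite{Fu}. Together with Theorem \ref{mainT} and \cite{LM2}, they answer Question \ref{question} completely for $r\le4$. On the plane the answer is as follows.

\begin{Corollary}\label{list}
Let $2\le r\le4$ and let $q$ be any tuple of holomorphic differentials on $\C$. Then $(\mathbb K_{\C,r},\theta(q))$ has a compatible harmonic metric unless $P$ is in the following list, where $\lambda,g\in\C[z]$:
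\[
\begin{array}{lll}
r=2:&t^2,&\\
r=3:&(t-\lambda)^2(t+2\lambda),&\deg\lambda\le1,\\
r=4:&(t-\lambda)^2\bigl((t-\lambda)(t+3\lambda)+g\bigr),&\deg\lambda\le2,\ \deg g\le1,\\
r=4:&(t^2-g)^2,&\deg g\le2.
\end{array}
\]
For $P$ in the list there is no harmonic metric.
\end{Corollary}

The proof of Theorems \ref{mainC} and \ref{mainCstar} has three steps.
\begin{description}
\item[Step 1.] The Higgs subbundles $E_Q$ correspond to factorizations $P=QR$. At each puncture we define one filtration, by weighted Gauss norms around the roots of $P$. It is good and self-dual, and it gives $\deg\cP_*E_Q=-\frac12\ip QR$ for all $Q$ at once.
\item[Step 2.] Condition (iii) makes this filtered Higgs bundle polystable, and a theorem of \cite{LM1} gives a compatible harmonic metric.
\item[Step 3.] For an arbitrary harmonic metric, $\ip QR$ bounds the growth of $\bigwedge^{\deg_tQ}R(\psi)$. If (iii) fails, Liouville's theorem produces a splitting that cannot exist.
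\end{description}
The plan of applying \cite{LM1} to an explicit filtered extension is taken from \cite{Fu}. For $r=3$ on $\C$, our filtration is the one at the upper end of the family found there. Step 3 replaces the classification of filtrations in \cite{Fu}, and it does not use the pairing.

For Theorem \ref{mainT} we argue analytically.
\begin{description}
\item[Step 1$'$.] Near a puncture, we construct a harmonic metric for which the standard flag shrinks like a negative power of the spectral radius. This sharpens, in ranks $3$ and $4$, the domination argument of \cite[Section 3]{LM2}.
\item[Step 2$'$.] At an essential singularity, this forces every proper Higgs subbundle to have analytic degree $-\infty$. Simpson's existence theorem then applies.
\end{description}
Step 1$'$ uses a relation that is special to $r\le4$. We do not decide whether Theorem \ref{mainT} holds for $r\ge5$.

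\section{Preliminaries}

\subsection{Filtered Higgs bundles}
We use the definitions of \cite{Mo1} and \cite[Section 2]{Fu}, expressed in terms of non-Archimedean norms.

\subsubsection{Filtered bundles}
For $p\in D$, let $w$ be the coordinate $z$ or $1/z$ that vanishes at $p$. Let $\cK$ be the field of meromorphic germs at $p$, with the absolute value $\|a\|=\|a\|_p=e^{-\ord_pa}$. This extends uniquely to $\cK_m=\cK(w^{1/m})$. By Puiseux's theorem, any polynomial over $\cK$ splits over some $\cK_m$.

A \emph{norm} on a finite-dimensional vector space $V$ over $\cK$ or $\cK_m$ is a function of the form
\[
\Bigl\|\sum a_iv_i\Bigr\|=\max_i\|a_i\|\,\|v_i\|,\qquad \|v_i\|>0,
\]
for some basis $(v_i)$. Such a basis is called orthogonal. Subspaces, duals, spaces of homomorphisms and exterior powers inherit norms. Nonzero vectors $v_1,\dots,v_k$ are orthogonal if and only if $\|v_1\wedge\dots\wedge v_k\|=\prod\|v_i\|$.

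A filtered bundle $\cP_*\mathcal E$ on $(\mathbb P^1,D)$ amounts to a locally free $\cO_{\mathbb P^1}(*D)$-module $\mathcal E$ with a norm on each stalk $\mathcal E_p$, $p\in D$. The filtration is $\cP_c\mathcal E_p=\{v:\|v\|_p\le e^c\}$. If $\sigma$ is a global frame of $\det\mathcal E$, then
\begin{equation}\label{degree}
\deg\cP_*\mathcal E=-\sum_{p\in D}\log\|\sigma\|_p .
\end{equation}
Pull-back to a ramified covering corresponds to the norm on $V\otimes\cK_m$ for which an orthogonal basis of $V$ stays orthogonal. The following descent statement is standard.

\begin{Lemma}\label{descent}
A Galois-invariant norm on $V\otimes_\cK\cK_m$ is the pull-back of its restriction to $V$.
\end{Lemma}
\begin{proof}
The balls of $V$ span $V$ and lie in finitely generated $\C\{w\}$-modules. So they are lattices and define a filtration. Write $v=\sum_{j=0}^{m-1}w^{j/m}v_j$ with $v_j\in V$. Each term is an average of the conjugates of $v$ multiplied by roots of unity. Hence $\|v\|=\max_j\|w^{j/m}v_j\|$, and an orthogonal basis of $V$ stays orthogonal over $\cK_m$.
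\end{proof}

\subsubsection{Good filtered Higgs bundles}
Put $\varepsilon_p=\|(dw/w)/\tau\|_p$. This is $e^{-1}$ for $X=\C$ and $1$ for $X=\C^*$. A filtered bundle with Higgs field $\psi\tau$ is \emph{good} if, for each $p\in D$ and some $m$, there are a $\psi$-invariant orthogonal decomposition and elements $\alpha_a\in\cK_m$ with
\begin{equation}\label{good}
\mathcal E_p\otimes\cK_m=\bigoplus_aV_a,\qquad \bigl\|(\psi-\alpha_a)|_{V_a}\bigr\|\le\varepsilon_p .
\end{equation}
Stability and polystability are defined by the slopes of the $\psi$-invariant subbundles, with the induced norms.

\begin{Theorem}[\cite{Si2,Mo2}; see also \cite{Mo1}]\label{prolong}
Let $(E,\psi\tau,h)$ be a harmonic bundle on $X$ with $\det(t-\psi)\in\cA[t]$. Let $\cP^h_cE_p$ consist of the holomorphic sections $s$ near $p$ with $|s|_h=O(|w|^{-c-\delta})$ for all $\delta>0$. Then $\cP^h_*E$ is a good filtered Higgs bundle. This construction commutes with duals, tensor products and exterior powers.
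\end{Theorem}

\subsection{Non-degenerate symmetric pairings}
A non-degenerate symmetric pairing on $\mathcal E$ is \emph{perfect} if $\mathcal E_p\to\mathcal E_p^*$ preserves norms for each $p\in D$. This can be checked after pull-back to $\cK_m$.

\begin{Theorem}[{\cite[Theorem 3.28]{LM1}}]\label{correspond}
Suppose that a good polystable filtered Higgs bundle of degree $0$ has a perfect symmetric pairing for which the Higgs field is symmetric. Then its restriction to $X$ has a compatible harmonic metric.
\end{Theorem}

Let $h$ be a metric on a Higgs bundle with a non-degenerate symmetric pairing. We write $h^\vee$ for the pull-back of the dual metric by the pairing. If $h$ is harmonic, so is $h^\vee$. On each fiber, $h\mapsto h^\vee$ is an isometric involution of the symmetric space of metrics, and its fixed points are the compatible metrics. In particular, if $h^\vee=hs$, then the midpoint $hs^{1/2}$ is compatible.

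\subsection{Analytic properties of harmonic metrics}
Put $\Delta=\partial_\zeta\partial_{\bar\zeta}$, where locally $\tau=d\zeta$. Let $(E,\psi\tau,h)$ be a harmonic bundle, and let $\psi$ and $\psi^*$ act as derivations on the tensor bundles of $E$. These are again harmonic bundles. For a nowhere vanishing holomorphic section $s$ of one of them, \eqref{hitchin} and the curvature formula for a line subbundle give
\begin{equation}\label{bochner}
\Delta\log|s|^2\ \ge\ \frac{h([\psi,\psi^*]s,s)}{|s|^2}=\frac{|\psi^*s|^2-|\psi s|^2}{|s|^2}.
\end{equation}
We use the Hilbert--Schmidt norm on $\End E$. The next results are needed only for Theorem \ref{mainT}.

\begin{Theorem}\label{analytic}
Let $(E,\psi\tau)$ be a Higgs bundle on $X$.
\begin{enumerate}
\item[\rm(a)] {\rm(\cite{Do}, \cite[Section 2.1]{LM2})} On a compact annulus in $X$, there is a unique harmonic metric with given smooth boundary values.
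\item[\rm(b)] {\rm(\cite{Si2}, \cite[Proposition 2.1]{Mo3})} On a compact subset of an open set $U\subset X$, the norm $|\psi|_h$ is bounded uniformly over all harmonic metrics $h$ on $U$.
\item[\rm(c)] {\rm(\cite[Section 2.2]{LM2})} Consider harmonic metrics on the members of an exhaustion of $U$. If they are locally uniformly bounded above and below, then a subsequence converges smoothly to a harmonic metric on $U$.
\item[\rm(d)] {\rm(\cite[Theorem 1]{Si1})} Let $h_0$ be a metric on $E$ with flat determinant that is harmonic outside a compact set. Suppose that $\int_Xc_1(F,h_0)\in[-\infty,0)$ for every Higgs subbundle $0\ne F\ne E$. Then there is a harmonic metric on $X$ mutually bounded with $h_0$.
\end{enumerate}
\end{Theorem}
In (d), Simpson's theorem is applied with the Fubini--Study metric restricted to $X$.

\section{Main results}

From now on $(E,\theta,C)=(\mathbb K_{X,r},\theta(q),C_{X,r})$. Sections \ref{sub}--\ref{nonex} prove the following statement for both surfaces. The form $\ip{\cdot}{\cdot}$ is defined for both in \eqref{local} below.

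\begin{Theorem}\label{general}
Let $q$ be polynomial on $X$. If
\begin{equation}\label{criterion}
\ip Q{P/Q}>0\quad\text{for every }Q\ne1\text{ with }Q^2\mid P,
\end{equation}
then $(E,\theta)$ has a compatible harmonic metric. Otherwise it has no harmonic metric.
\end{Theorem}

\subsection{Higgs subbundles}\label{sub}
Changing $K_X^{1/2}$ tensors $E$ by a flat unitary line bundle with trivial square, which does not affect our statements. So we may use the frame $e_i=\tau^{(r+1-2i)/2}$. For $j<r$ we have $\psi^je_1\equiv e_{j+1}$ modulo $e_1,\dots,e_j$. Hence $a(t)\mapsto a(\psi)e_1$ identifies $\cO_X[t]/(P)$ with $E$, and $\psi$ becomes multiplication by $t$. The value $C(e_1,\psi^je_1)$ is $0$ for $j<r-1$ and $1$ for $j=r-1$. Since $\psi$ is symmetric, it follows that
\begin{equation}\label{residue}
C(a,b)=\sum_{P(\lambda)=0}\operatorname{res}_{t=\lambda}\frac{a(t)b(t)\,dt}{P(t)},
\end{equation}
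where the sum is over the distinct roots.

For a factorization $P=QR$ with $k=\deg_tQ$, put
\[
E_Q=\ker Q(\psi)=\operatorname{im}R(\psi),\qquad \sigma_Q=R\wedge tR\wedge\dots\wedge t^{k-1}R .
\]
Then $E_Q$ is a Higgs subbundle of rank $k$, and $\sigma_Q$ is a frame of $\det E_Q$. Every Higgs subbundle $F$ has this form. Indeed, if $Q$ is the characteristic polynomial of $\psi|_F$, then $F\subset E_Q$ and the ranks agree.

Until Section \ref{ess}, assume that $q$ is polynomial. We use the meromorphic extension $\widetilde E=\cO_{\mathbb P^1}(*D)[t]/(P)$. By the same argument, its Higgs subbundles correspond to the factors $Q\in\cA[t]$ of $P$. We denote them by $E_Q$ as well.

For monic $A,B\in\cA[t]$, define
\begin{equation}\label{local}
\ip AB_p=\sum_{A(\lambda)=0}\ \sum_{B(\mu)=0}\log\max\{\|\lambda-\mu\|_p,\varepsilon_p\},\qquad
\ip AB=\sum_{p\in D}\ip AB_p .
\end{equation}
Here and below, roots are taken in some $\cK_m$ and counted with multiplicity. The form is symmetric, and $\ip{AA'}B=\ip AB+\ip{A'}B$. On $\C$ it agrees with \eqref{resultant}, because $\|\lambda-\mu+c/z\|=\max\{\|\lambda-\mu\|,e^{-1}\}$ for generic $c$. If $A$ and $B$ are coprime, then
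\begin{equation}\label{coprime}
\ip AB\ \ge\ \sum_{p\in D}\log\|\Res_t(A,B)\|_p=\sum_{x\in X}\ord_x\Res_t(A,B)\ \ge\ 0,
\end{equation}
and the first inequality holds separately at each $p$.

\subsection{Existence of harmonic metrics}

\begin{Proposition}\label{filtration}
There is a good filtered Higgs bundle $\cP_*\widetilde E$ for which $C$ is perfect and
\begin{equation}\label{normformula}
\log\|\sigma_Q\|_p=\tfrac12\ip QR_p
\end{equation}
for all $p\in D$ and all factorizations $P=QR$. In particular, $\deg\cP_*E_Q=-\frac12\ip QR$ and $\deg\cP_*\widetilde E=0$.
\end{Proposition}

\begin{proof}
Fix $p$ and write $\varepsilon=\varepsilon_p$. Choose $\cK_m$ over which $P$ splits, with valuation ring $\mathfrak o$ and maximal ideal $\mathfrak m$. Choose $\eta\in\cK$ with $\|\eta\|=\varepsilon$.

\emph{Construction.} The relation $\|\lambda-\mu\|\le\varepsilon$ is an equivalence relation on the roots of $P$. We call its classes clusters, and we pick a root $\alpha_a$ in each cluster $a$. For a factor $A$ of $P$, let $A_a$ be the factor of $A$ formed by the roots in $a$, and put
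\[
n_a(A)=\prod_{A(\lambda)=0}\max\{\|\alpha_a-\lambda\|,\varepsilon\}.
\]
Let $y=(t-\alpha_a)/\eta$. If $\lambda\in a$, then $(t-\lambda)/\eta$ is a monic element of $\mathfrak o[y]$. If $\lambda\notin a$, then $(t-\lambda)/(\alpha_a-\lambda)\in1+\mathfrak m y$. Therefore
\begin{equation}\label{factor}
A=\gamma_A\,u_A(y)\,\widehat A_a(y),\qquad \|\gamma_A\|=n_a(A),\qquad u_A\in1+\mathfrak m[y],
\end{equation}
where $\gamma_A\in\cK_m$, and $\widehat A_a=\eta^{-\deg_t A_a}A_a$ is monic in $\mathfrak o[y]$.

The Chinese remainder theorem gives $\widetilde E_p\otimes\cK_m=\bigoplus_aV_a$ with $V_a=\cK_m[t]/(P_a)$. The ring $\Lambda_a=\mathfrak o[y]/(\widehat P_a)$ is a lattice in $V_a$, and each $u_A$ is a unit of $\Lambda_a$. Give $V_a$ the norm for which every $\mathfrak o$-basis of $\Lambda_a$ is orthogonal and consists of vectors of norm
\[
\kappa_a=\bigl(\varepsilon/n_a(P)\bigr)^{1/2}.
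\]
Declare the $V_a$ mutually orthogonal. Neither $\Lambda_a$ nor $n_a$ depends on the choice of $\alpha_a$. So the norm is Galois-invariant, and it descends to $\widetilde E_p$ by Lemma \ref{descent}. On $V_a$ we have $\psi-\alpha_a=\eta y$, so \eqref{good} holds.

\emph{The pairing.} By \eqref{residue}, the $V_a$ are orthogonal for $C$. By \eqref{factor}, on $V_a$ we have
\[
C(v,v')=\frac{\eta}{\gamma_P}\sum_{\widehat P_a(y)=0}\operatorname{res}\frac{v\,v'\,u_P^{-1}\,dy}{\widehat P_a(y)} .
\]
Without the unit $u_P^{-1}$, the sum of residues has a Gram matrix in the basis $(y^j)$ with entries in $\mathfrak o$, zeros above the antidiagonal and ones on it. So the sum is a unimodular pairing on $\Lambda_a$. Since $\|\eta/\gamma_P\|=\kappa_a^2$, the pairing $C$ is perfect.

\emph{The norm of $\sigma_Q$.} Let $\lambda_1,\dots,\lambda_k$ be the roots of $Q$, and put $k_a=\deg_t Q_a$. Consider the isomorphism
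\[
\cK_m[t]/(Q)\longrightarrow\bigoplus_a\cK_m[t]/(Q_a),
\]
with the basis $(t^j)_{j<k}$ on the left and the bases $((t-\alpha_a)^j)_{j<k_a}$ on the right. By the Vandermonde formula, its determinant is $\pm\prod(\lambda_i-\lambda_j)$, taken over the pairs $i<j$ in different clusters.

Multiplication by $R$ maps the $a$-th summand into $V_a$. The polynomials $y^j\widehat R_a$, $j<k_a$, are monic of distinct degrees less than $\deg\widehat P_a$. So they are part of a basis of $\Lambda_a$. By \eqref{factor}, the vectors $(t-\alpha_a)^jR\in V_a$ are therefore orthogonal, of norms $\kappa_an_a(R)\varepsilon^j$. The factors $\varepsilon^j$ contribute one $\varepsilon$ for each pair of roots of $Q$ in the same cluster. We obtain
\begin{align*}
\log\|\sigma_Q\|_p&=\sum_{i<j}\log\max\{\|\lambda_i-\lambda_j\|,\varepsilon\}+\sum_ak_a\log\kappa_a+\sum_ak_a\log n_a(R)\\
&=\tfrac12\bigl(\ip QQ_p-k\log\varepsilon\bigr)+\tfrac12\bigl(k\log\varepsilon-\ip QP_p\bigr)+\ip QR_p=\tfrac12\ip QR_p .
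\end{align*}
The statements on degrees follow from \eqref{degree}.
\end{proof}

\begin{Proposition}\label{existence}
If \eqref{criterion} holds, then $\cP_*\widetilde E$ is polystable, and $(E,\theta)$ has a compatible harmonic metric.
\end{Proposition}

\begin{proof}
Let $P=QR$ and $G=\gcd(Q,R)$, and write $Q=GQ'$, $R=GR'$. Then $G^2\mid P$, and
\[
\ip QR=\ip G{P/G}+\ip{Q'}{R'} .
\]
Both terms are nonnegative, by \eqref{criterion} and \eqref{coprime}. So $\cP_*\widetilde E$ is semistable.

Suppose that $\deg\cP_*E_Q=0$. Then $G=1$, and all the inequalities in \eqref{coprime} for $(Q,R)$ are equalities. Sylvester's formula reads
\[
\sigma_Q\wedge\sigma_R=\pm\Res_t(Q,R)\,\sigma_P .
\]
The resultant has no zero on $X$, so $\widetilde E=E_Q\oplus E_R$. By \eqref{normformula}, $\|\sigma_P\|_p=1$ and
\[
\log\|\sigma_Q\wedge\sigma_R\|_p=\ip QR_p=\log\|\sigma_Q\|_p+\log\|\sigma_R\|_p .
\]
Thus the sum is orthogonal at every $p\in D$. Every Higgs subbundle of degree $0$ is therefore a filtered direct summand of $\widetilde E$, and hence of any Higgs subbundle containing it. Polystability follows by induction on the rank. Now apply Theorem \ref{correspond}.
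\end{proof}

\subsection{Non-existence of harmonic metrics}\label{nonex}
Let $h$ be any harmonic metric of $(E,\theta)$. For $P=QR$ with $k=\deg_tQ$, put
\[
s_Q={\textstyle\bigwedge^k}R(\psi)\in H^0\bigl(X,\End{\textstyle\bigwedge^k}E\bigr).
\]
This endomorphism commutes with $\psi$. At every point of $X$, its image is the line $\det E_Q$.

\begin{Lemma}\label{growth}
Near each $p\in D$, we have $|s_Q|_h=O\bigl(|w|^{-\ip QR_p-\delta}\bigr)$ for all $\delta>0$.
\end{Lemma}

\begin{proof}
Apply Theorem \ref{prolong}. The meromorphic extension defined by $h$ need not be $\widetilde E$. Take a decomposition \eqref{good} of its stalk, with $m$ such that $P$ splits. After merging summands, we may assume that $\|\alpha_a-\alpha_b\|>\varepsilon_p$ for $a\ne b$.

The eigenvalues of $\psi$ on $V_a$ lie within distance $\varepsilon_p$ of $\alpha_a$. So the characteristic polynomials $P_a$ of $\psi|_{V_a}$ are pairwise coprime. The minimal polynomial of $\psi$ is $P$, because $1,\psi,\dots,\psi^{r-1}$ are independent at each point of $X$. Hence $V_a\cong\cK_m[t]/(P_a)$, and $R(\psi)|_{V_a}$ has rank $k_a=\deg_t Q_a$, where $Q_a=\gcd(Q,P_a)$. For any root $\lambda$ of $Q_a$,
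\[
\bigl\|R(\psi)|_{V_a}\bigr\|\le\prod_{R(\mu)=0}\max\{\|\alpha_a-\mu\|,\varepsilon_p\}=\prod_{R(\mu)=0}\max\{\|\lambda-\mu\|,\varepsilon_p\}.
\]
The $k$-th exterior power is the orthogonal sum of the spaces $\bigotimes_a\bigwedge^{j_a}V_a$ with $\sum j_a=k$. Since $\sum k_a=k$, the map $s_Q$ vanishes on all of them except the one with $j_a=k_a$ for every $a$. Therefore
\[
\log\|s_Q\|_p\le\sum_{a:\,k_a>0}k_a\log\bigl\|R(\psi)|_{V_a}\bigr\|\le\ip QR_p .
\]
The last sentence of Theorem \ref{prolong} turns this into the claimed estimate.
\end{proof}

\begin{Proposition}\label{necessity}
If $(E,\theta)$ has a harmonic metric, then \eqref{criterion} holds.
\end{Proposition}

\begin{proof}
Suppose that $Q\ne1$, $Q\mid R$ and $\ip QR\le0$. On $\C^*$ both local terms in \eqref{local} are nonnegative, so on either surface $\ip QR_p\le0$ for every $p\in D$. By \eqref{bochner}, the function $u=\log|s_Q|_h^2$ satisfies
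\begin{equation}\label{sub-s}
\Delta u\ge\bigl|[\psi^*,s_Q]\bigr|^2/|s_Q|^2\ge0 .
\end{equation}
By Lemma \ref{growth}, $u+\delta\log|w|$ tends to $-\infty$ at $p$ for every $\delta>0$. Apply the maximum principle on $0<|w|\le1$ and let $\delta\to0$. It follows that $u$ attains its maximum over $X$ on the unit circle. So $u$ is constant.

Now \eqref{sub-s} shows that $\psi^*$ commutes with $s_Q$. Hence $\psi^*$ preserves the line $\det E_Q$, and therefore $E_Q$ itself. At any $x\in X$, the decomposition $E_x=E_{Q,x}\oplus E_{Q,x}^\perp$ is then $\psi$-invariant. The characteristic polynomials of the two summands are $Q_x$ and $R_x$, which have a common root. This is impossible, since every eigenspace of $t$ on $\C[t]/(P_x)$ is a line.
\end{proof}

Propositions \ref{existence} and \ref{necessity} prove Theorem \ref{general}.

\subsection{The case of $\C$}

\begin{Lemma}\label{self}
Let $Q\in\C[z][t]$ be monic and irreducible, and let $\Sigma_Q$ be the normalization of the affine curve $Q=0$. Then $\ip QQ\ge-\chi(\Sigma_Q)\ge-1$.
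\end{Lemma}

\begin{proof}
Let $k=\deg_tQ$. By \eqref{local}, $\ip QQ\ge\deg_z\operatorname{disc}Q-k$. The degree of the discriminant is at least the total ramification of $\Sigma_Q\to\C$, which equals $k-\chi(\Sigma_Q)$. Finally, $\chi(\Sigma_Q)\le1$ because $\Sigma_Q$ is connected and noncompact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Conditions (i), (ii) and (iii) are equivalent by Theorem \ref{general}.

Assume (iii). If $Q$ is irreducible and $Q^2\mid P$, then integrality and Lemma \ref{self} give
\[
\ip QP=\ip Q{P/Q}+\ip QQ\ge1-1=0.
\]
A factorization $P=A^mB$ as in (iv) would give $\ip A{P/A}=0$, contrary to (iii). So (iv) holds.

Assume (iv). Let $P=\prod P_a^{m_a}$ be the factorization into distinct irreducible factors, and write $Q=\prod P_a^{m_a\xi_a}$. As in the usual proof of Zariski's lemma on fibered surfaces, we use $\xi_a(1-\xi_b)=\xi_a(1-\xi_a)+\xi_a(\xi_a-\xi_b)$ to obtain
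\begin{equation}\label{zariski}
\ip Q{P/Q}=\sum_am_a\xi_a(1-\xi_a)\ip{P_a}P+\sum_{a<b}m_am_b(\xi_a-\xi_b)^2\ip{P_a}{P_b}.
\end{equation}
Let $Q\ne1$ and $Q^2\mid P$. Then $0\le\xi_a\le1/2$, and $\xi_a=0$ whenever $m_a=1$. So every term in \eqref{zariski} is nonnegative, by (iv) and \eqref{coprime}.

Suppose that all the terms vanish. Choose a nonzero value $\xi$ among the $\xi_a$. Let $m\ge2$ be its denominator in lowest terms, and put $I=\{a:\xi_a=\xi\}$. For $a\in I$ we have $m\mid m_a$ and $\ip{P_a}P=0$, and also $\ip{P_a}{P_b}=0$ for all $b\notin I$. Put $A=\prod_{a\in I}P_a^{m_a/m}$ and $B=P/A^m$. Then $\ip AB=\ip AP=0$, and hence $\ip AA=0$. This contradicts (iv), so (iii) holds.
\end{proof}

We give two consequences that hold in every rank.

\begin{Corollary}
Let $q$ be polynomial on $\C$. If every multiple component of the spectral curve has hyperbolic normalization, then $(E,\theta)$ has a compatible harmonic metric.
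\end{Corollary}

\begin{proof}
By Lemma \ref{self}, $\ip{P_a}{P_a}>0$ whenever $m_a\ge2$. Together with \eqref{coprime}, this gives (iii).
\end{proof}

\begin{Corollary}
Let $P=\prod_{a=1}^l(t-c_af)^{m_a}$, where the constants $c_a$ are distinct and $f\in\C[z]$ has degree $d\ge0$. Suppose that $m=\max m_a\ge2$. Then $(E,\theta)$ has a harmonic metric if and only if $d(r-m)\ge m$ and we are not in the case $d=1$, $l=2$, $m_1=m_2$.
\end{Corollary}

\begin{proof}
Here $\ip{P_a}{P_b}=d$ for $a\ne b$, and $\ip{P_a}P=d(r-m_a)-m_a$. So $d(r-m)\ge m$ is necessary by (iv). Assume this inequality, so that $d\ge1$. For $Q\neq1$ with $Q^2\mid P$, the sum \eqref{zariski} is nonnegative. It vanishes only if all $\xi_a$ are equal and all $\ip{P_a}P$ are zero. Then all $m_a$ are equal and $d(l-1)=1$. In that case $Q=P_1P_2$ does violate (iii).
\end{proof}

\subsection{The case of $\C^*$}

\begin{proof}[Proof of Theorem \ref{mainCstar}]
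Since $\varepsilon_p=1$, every term in \eqref{local} is nonnegative. If $P$ has constant coefficients, then $\ip Q{P/Q}=0$ for every factor $Q$. So \eqref{criterion} holds exactly when $P$ has no multiple root.

Otherwise some coefficient of $P$ has a pole at some $p\in D$, and some root has $\|\lambda_0\|_p>1$. Suppose that $P=QR$ with $Q,R\ne1$ and $\ip QR_p=0$. Then every root of $Q$ is within distance $1$ of every root of $R$. Hence all roots of $P$ are within distance $1$ of $\lambda_0$. The roots sum to zero, so $\|\lambda_0\|_p=\|r\lambda_0\|_p\le1$, a contradiction. Thus \eqref{criterion} holds, and Theorem \ref{general} applies.
\end{proof}

\subsection{The case of essential singularities}\label{ess}
In this subsection $q$ is an arbitrary tuple of holomorphic differentials on $X$. For $r=2$ and $q\ne0$, the eigenvalues of $\psi$ are generically distinct, so Theorem \ref{mainT} follows from \cite{LM1}. We therefore assume that $r\in\{3,4\}$, and we put $n=6-r$.

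Let $h$ be a compatible metric on an open subset of $X$. Put $x_0=1$ and $x_k=|e_1\wedge\dots\wedge e_k|_h$. Let $(u_i)$ be the Gram--Schmidt orthonormalization of $(e_i)$, and write $\psi u_j=\sum_i\psi_{ij}u_i$. Then $\psi_{ij}=0$ for $i>j+1$, and
\[
b_k:=\psi_{k+1,k}=x_{k+1}x_{k-1}/x_k^2>0 .
\]
The matrix $(C(u_i,u_j))$ is unitary by compatibility. Its entries vanish for $i+j\le r$ and are positive for $i+j=r+1$. So it is the antidiagonal matrix with entries $1$. This gives $x_k=x_{r-k}$, $b_k=b_{r-k}$ and $\psi_{kk}=\psi_{r+1-k,r+1-k}$. Put $d=\psi_{11}$. Using $\Tr\psi=0$, we find in both ranks
\begin{equation}\label{special}
\psi_{11}-\psi_{22}=nd,\qquad x_1^{-n}=b_1^2b_2 .
\end{equation}
The first of these relations is the reason for the restriction on the rank.

Let $\beta=(n|d|^2+b_1^2)^{1/2}$. We will apply the maximum principle to the norms of two holomorphic sections:
\begin{equation}\label{YZ}
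Y=\bigl|\psi(e_1^{\otimes n})\bigr|=\frac{\sqrt n\,\beta}{b_1^2b_2},\qquad
Z=\bigl|e_1^{\otimes n}\otimes\psi\bigr|=\frac{|\psi|}{b_1^2b_2}.
\end{equation}

\begin{Lemma}\label{inequalities}
Suppose that $h$ is also harmonic, and put $N=[\psi,\psi^*]$. Then
\[
\Delta\log x_k^2\ge-b_k^2,\qquad
\Delta\log Z^2\ge-nb_1^2+\frac{|N|^2}{|\psi|^2},\qquad
\Delta\log Y^2\ge-\frac{2b_1^2b_2^2}{\beta^2}.
\]
\end{Lemma}

\begin{proof}
For $1\le k<r$ we have
\begin{equation}\label{partial}
\sum_{i\le k}N_{ii}=\sum_{i\le k<j}|\psi_{ij}|^2-b_k^2 .
\end{equation}
The first two inequalities follow by applying \eqref{bochner} to $e_1\wedge\dots\wedge e_k$ and to $\psi$.

For the third, let $s=\psi(e_1^{\otimes n})$. Then $s=x_1^n(nd\,u_1^{\otimes n}+b_1v)$, where $v$ is the sum of the $n$ tensors obtained from $u_1^{\otimes n}$ by replacing one factor by $u_2$. Hence
\begin{equation}\label{expand}
\beta^2\,\frac{h(Ns,s)}{|s|^2}=n^2|d|^2N_{11}+b_1^2\bigl((n-1)N_{11}+N_{22}\bigr)+2nb_1\operatorname{Re}(\bar dN_{12}).
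\end{equation}
With all sums taken over $j\ge3$, and using \eqref{special} for $N_{12}$, we have
\begin{align*}
N_{11}&=|\psi_{12}|^2+\textstyle\sum|\psi_{1j}|^2-b_1^2,\\
N_{22}&=b_1^2+\textstyle\sum|\psi_{2j}|^2-|\psi_{12}|^2-b_2^2,\\
N_{12}&=n(b_1d-\bar d\psi_{12})+\textstyle\sum\psi_{1j}\overline{\psi_{2j}} .
\end{align*}
After substitution, the right-hand side of \eqref{expand} becomes
\begin{multline*}
n^2\bigl|\bar d\psi_{12}-b_1d\bigr|^2+\sum\bigl|n\bar d\psi_{1j}+b_1\psi_{2j}\bigr|^2\\
+b_1^2\Bigl((n-2)|\psi_{12}|^2+(n-1)\sum|\psi_{1j}|^2\Bigr)-b_1^2\bigl((n-2)b_1^2+b_2^2\bigr).
\end{multline*}
Only the last term is negative. It is at least $-2b_1^2b_2^2$, because either $n=2$, or $n=3$ and $b_1=b_2$. Now apply \eqref{bochner} to $s$.
\end{proof}

Let $\rho$ denote the spectral radius of $\psi$, and let $U_p=\{0<|w|<1\}$ for $p\in D$.

\begin{Proposition}\label{end}
There are a compatible harmonic metric on $U_p$ and a constant $c$ such that
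\begin{equation}\label{decay}
x_k\le c\,|w|^{-4}(1+\rho)^{-1/3}\qquad(1\le k<r).
\end{equation}
\end{Proposition}

\begin{proof}
Define $\nu$ on $U_p$ by $\nu|\tau|=|dw|/(2|w|\log(1/|w|))$. Then $\Delta\log\nu=\nu^2$ and $\nu\ge|w|^2$. Let $\Omega\subset U_p$ be a compact annulus. Below, $c$ denotes positive constants independent of $\Omega$.

On $\partial\Omega$, take the compatible metric for which the $e_i$ are orthogonal and $|e_i|=M^{i-(r+1)/2}$. Let $h$ be its harmonic extension to $\Omega$, given by Theorem \ref{analytic}(a). By uniqueness $h^\vee=h$, so $h$ is compatible. On $\partial\Omega$ we have $b_k=M$, $d=0$ and $|\psi|=O(M)$ as $M\to\infty$. Choose $M$ so large that $\nu^2Y$ and $\nu^2Z$ are at most $1$ on $\partial\Omega$. When $r=4$, we require the same of $T=\nu^3x_2^2|\psi|$.

We claim that
\begin{equation}\label{claim}
\Psi:=\nu^2\max\{Y,Z/100\}\le150\quad\text{on }\Omega .
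\end{equation}
It suffices to prove this at an interior maximum point of $\Psi$. There are two cases.

\emph{Case 1: $Y\ge Z/100$ at that point.} Then $b_2\le|\psi|\le100\sqrt n\,\beta$. Since $\nu^2Y$ has a maximum there, Lemma \ref{inequalities} gives $4\nu^2\le2b_1^2b_2^2/\beta^2$. By \eqref{YZ},
\[
\Psi=\nu^2Y\le\frac{\sqrt n\,b_2}{2\beta}\le50n\le150 .
\]

\emph{Case 2: $Y<Z/100$ at that point.} Then $|d|$ and $\sqrt n\,b_1$ are at most $|\psi|/100$. Since $\nu^2Z$ has a maximum there, Lemma \ref{inequalities} gives
\[
4\nu^2+|N|^2/|\psi|^2\le nb_1^2 .
\]
So $b_1\ge\nu$ and $|N|\le|\psi|^2/100$. Summing \eqref{partial} over $k$ gives $\sum_{i<j}|\psi_{ij}|^2\le\sum b_k^2+16|N|$. Also $\sum|\psi_{ii}|^2\le6|d|^2$ and $\sum b_k^2\le2b_1^2+b_2^2$. Therefore
\[
|\psi|^2\le6|d|^2+4b_1^2+2b_2^2+16|N|\le2b_2^2+\tfrac12|\psi|^2 .
\]
Thus $|\psi|\le2b_2$, and $\nu^2Z\le2\nu^2/b_1^2\le2$. This proves \eqref{claim}.

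By \eqref{claim}, and since $x_1^{-n}=b_1^2b_2\le|\psi|^3$, we obtain
\begin{equation}\label{x1}
x_1^n\le c\,\nu^{-2}|\psi|^{-1},\qquad \nu\le c\,|\psi| .
\end{equation}
When $r=4$ we must also bound $x_2$. The function $\log|\psi|$ is subharmonic by \eqref{bochner}, so $\Delta\log T\ge3\nu^2-b_2^2$. At an interior maximum of $T$ we get $\nu\le b_2=x_1^2/x_2^2$, and hence $T\le\nu^2Z\le c$. It follows that
\begin{equation}\label{x2}
x_2^2\le c\,\nu^{-3}|\psi|^{-1}\quad\text{on }\Omega .
\end{equation}
From $|\psi|\ge\rho$, $\nu\ge|w|^2$ and \eqref{x1}, we have $|\psi|^{-1}\le c|w|^{-2}(1+\rho)^{-1}$. So \eqref{x1}, \eqref{x2} and $x_k=x_{r-k}$ give \eqref{decay} on $\Omega$.

Now let $\Omega$ exhaust $U_p$. By \eqref{decay} and Theorem \ref{analytic}(b), the frame $e_1,\psi e_1,\dots,\psi^{r-1}e_1$ has locally uniformly bounded norms. Its Gram determinant is $x_r^2=1$. So the metrics are locally uniformly bounded above and below. Theorem \ref{analytic}(c) gives a limit, which is compatible and satisfies \eqref{decay}.
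\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
Choose a smooth metric $h_0$ on $E$ that agrees near each $p\in D$ with the metric of Proposition \ref{end}. Replacing $h_0$ by the midpoint of $h_0$ and $h_0^\vee$, we may assume that it is compatible everywhere. Then $\det h_0$ is flat.

Let $E_Q$ be a Higgs subbundle of rank $k$ with $0<k<r$, and put $u=\log|\sigma_Q|^2_{h_0}$. Then
\[
c_1(E_Q,h_0)=-\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial u .
\]
Since $\sigma_Q$ is an eigenvector of $\psi$, we have $|\psi^*\sigma_Q|\ge|\psi\sigma_Q|$. So $u$ is subharmonic near each puncture, by \eqref{bochner}. The polynomials $t^jR$ are monic, so
\[
e_1\wedge\dots\wedge e_{r-k}\wedge\sigma_Q=e_1\wedge\dots\wedge e_r .
\]
Hence $x_{r-k}|\sigma_Q|\ge1$. Near each puncture, \eqref{decay} now gives
\begin{equation}\label{lower}
u\ge\tfrac23\log(1+\rho)-8\log(1/|w|)-c .
\end{equation}

Let $p\in D$ be an essential singularity of some coefficient $a$ of $P$. Suppose that $\sqrt{-1}\partial\bar\partial u$ has finite mass near $p$. Then the mean of $u$ over the circle $|w|=e^{-\ell}$ is a convex function of $\ell$ with bounded derivative, so it is $O(\ell)$. By \eqref{lower} and the bound $|a|\le(1+\rho)^r$, the mean of $\log^+|a|$ is also $O(\ell)$. The mean value inequality on the disc with center $w$ and radius $|w|/2$ then gives $\log^+|a(w)|=O(\log(1/|w|))$. So $a$ is meromorphic at $p$, a contradiction.

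Thus the mass near $p$ is infinite. Since $u$ is subharmonic near every puncture, we conclude that $\int_Xc_1(E_Q,h_0)=-\infty$. By Theorem \ref{analytic}(d), there is a harmonic metric $h$ mutually bounded with $h_0$.

It remains to make $h$ compatible. The harmonic metric $h^\vee=hs$ is mutually bounded with $h_0^\vee=h_0$, so $\Tr s$ is bounded. By \cite[Lemma 3.1]{Si1}, $\Delta\Tr s$ is a positive multiple of
\[
\bigl|(\bar\partial s)s^{-1/2}\bigr|^2+\bigl|[\theta,s]s^{-1/2}\bigr|^2 .
\]
Bounded subharmonic functions on $X$ are constant. So $s$ is holomorphic and commutes with $\theta$. Being also self-adjoint, it has constant eigenvalues, and its eigenbundles are orthogonal Higgs subbundles. The compatible metric $hs^{1/2}$ is a constant multiple of $h$ on each of them. It is therefore harmonic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
By Theorem \ref{mainT}, we may assume that $q$ is polynomial. We check condition (iii) of Theorem \ref{mainC}, recalling that the roots of $P$ sum to zero. The possible pairs $(P,Q)$ with $Q\neq1$ and $Q^2\mid P$, and the values given by \eqref{resultant}, are
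\[
\begin{array}{l|l|l}
P&Q&\ip Q{P/Q}\\\hline
t^2&t&-1\\
(t-\lambda)^2(t+2\lambda)&t-\lambda&\max\{-2,\deg\lambda-1\}\\
(t-\lambda)^2\bigl((t-\lambda)(t+3\lambda)+g\bigr)&t-\lambda&\max\{-3,\deg\lambda-2,\deg g-1\}\\
(t^2-g)^2&t^2-g&\max\{-4,\deg g-2\}.
\end{array}
\]
The last column is nonpositive exactly in the listed cases.
\end{proof}

\end{document}
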